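\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title[Transversally parabolic flows]{A short proof of the well-posedness of transversally parabolic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bedulli, He and Vezzoni on the existence and uniqueness of quasilinear transversally parabolic flows on compact foliated manifolds. A partition of unity extends the equation to a parabolic system for arbitrary sections. The leafwise derivative of the solution then satisfies a homogeneous linear parabolic system, and so it vanishes. Neither Molino's structure theorem nor El Kacimi's theory of basic operators is needed.
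\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with evolution equations on a foliated manifold which are parabolic only in the directions transverse to the leaves. Well-known examples come from the \emph{transverse Ricci flow} of Lovri\'c, Min-Oo and Ruh \cite{LMR} and from the \emph{Sasaki-Ricci flow} of Smoczyk, Wang and Zhang \cite{SWZ}. A general existence theorem was obtained by Bedulli, He and Vezzoni in \cite{BHV}, and Huang extended their method to fully nonlinear systems in \cite{HuangCR}.

The proof in \cite{BHV} lifts the problem to the bundle of transverse orthonormal frames. By Molino's structure theorem \cite{Molino} the closures of the lifted leaves are the fibres of a fibration, and by the work of El Kacimi \cite{EKA} basic sections correspond to ${\rm SO}(n)$-invariant sections of a vector bundle over its base. The operator is carried through both steps and made elliptic, and the resulting equivariant equation is solved by the classical theory.

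For some particular equations one can stay on the original manifold. The heat equation for basic forms was treated by Nishikawa, Ramachandran and Tondeur \cite{NRT}, and the basic Laplacian has a classical elliptic extension to all forms (see \cite[Chapter 7]{Tondeur}). In \cite{SWZ} a second derivative along the Reeb field is added to a scalar Monge-Amp\`ere flow to make it parabolic. Slesar and V\^ilcu \cite{SV} use the same device on Vaisman manifolds, expressly to avoid Molino's theorem, and show by the maximum principle that the solution is basic. These last two arguments concern a scalar equation on a foliation spanned by Killing fields.

Our goal is to prove the general theorem in this direct way. The setting is a compact manifold $M$ without boundary, a foliation $\F$ on $M$, an $\F$-bundle $(E,\nabla)$ and a second order quasilinear basic differential operator $D$ on $E$ (see definition \ref{defD}). Given $u_0$ in the space $C^\infty(E/\F)$ of smooth basic sections, we look for a smooth family of basic sections $u_t$ such that
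\begin{equation}\label{flow}
\partial_tu_t=D(u_t)\,,\quad u_{|t=0}=u_0\,.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{BHV}}]\label{main}
If $D$ is strongly transversally elliptic at $u_0$, then \eqref{flow} has a unique maximal solution, defined on an interval $[0,\epsilon)$ with $0<\epsilon\le\infty$. If $D$ is linear, then $\epsilon=\infty$.
\end{theorem}

The words \emph{unique maximal} have the same meaning as in the non-foliated theory. Call a solution \emph{parabolic} if the ellipticity assumption holds at every $u_t$. The claim is that there is a parabolic solution $u$ which extends all the other parabolic solutions, and that every solution, parabolic or not, agrees with $u$ as long as both are defined. Uniqueness can fail after ellipticity is lost, even for the foliation by points (see example \ref{example}). In \cite{BHV} the foliation is assumed to be Riemannian and transversally orientable; our proof uses neither assumption.

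Following the idea of \cite{SWZ}, we add leafwise second derivatives to $D$. We do this chart by chart and glue with an arbitrary partition of unity. The resulting operator need not have any symmetry, and no maximum principle is available for general systems. The new point is proposition \ref{invariance}, which shows that neither is needed: \emph{if a strongly elliptic operator preserves local basic sections, then its flow preserves basic sections}. Its proof consists of one differentiation of the equation followed by linear uniqueness, as in the usual argument for invariance under a group (cf.\ \cite[Lemma 3.2]{BHV}). The only analytic result we quote is the well-posedness of non-foliated parabolic systems, which is needed in \cite{BHV} as well.

Sections \ref{prelim} and \ref{operators} fix the definitions, and section \ref{proof} contains the whole proof. Section \ref{comments} adds two comments on the formulation of the theorem, which are not used in the proof.

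\section{Preliminaries on foliations}\label{prelim}
Let $L\subseteq TM$ be the tangent bundle of $\F$, of rank $m$, and let $Q=TM/L$, of rank $n$. We identify $Q^*$ with the bundle of covectors vanishing on $L$. An \emph{$\F$-bundle} is a vector bundle $E\to M$ with a connection $\nabla$ whose curvature $R$ satisfies $\iota_XR=0$ for all $X\in L$. The \emph{leafwise derivative} of a local section $v$ of $E$ is the section
$$
\nabla^Lv:=(\nabla v)_{|L}
$$
of $L^*\otimes E$, and $v$ is \emph{basic} if $\nabla^Lv=0$.

Every point of $M$ lies in a coordinate cube $U$, with coordinates $(x,y)\in(-1,1)^m\times(-1,1)^n$, on which $L$ is spanned by the fields $\partial_{x^k}$. The connection is flat on the plaques $y={\rm const}$. Hence a frame of $E$ along $\{x=0\}$ extends by parallel transport to a frame of basic sections on $U$. We call $U$, together with these coordinates and this frame, an \emph{adapted chart}. In an adapted chart a section is a vector valued function $v(x,y)$, and
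$$
\nabla^Lv=dx^k\otimes\partial_{x^k}v\,,
$$
where repeated indices are summed. Thus $v$ is basic on $U$ exactly when it does not depend on $x$.

We fix a finite cover of $M$ by adapted charts $U_\alpha$ and a smooth partition of unity $\{\rho_\alpha\}$ subordinate to it.

\section{Basic differential operators}\label{operators}
We begin with the non-foliated case. A \emph{second order quasilinear operator} on a vector bundle $E$ is a differential operator which, in local coordinates $z$ and in a local frame, has the form
$$
P(v)=c^{ij}(z,v,\partial v)\,\partial_{z^i}\partial_{z^j}v+d(z,v,\partial v)\,,
$$
with smooth matrix valued $c^{ij}$ and smooth vector valued $d$. Its \emph{symbol} at $v$ is the endomorphism $\sigma_P(v,\xi)=c^{ij}(z,v,\partial v)\xi_i\xi_j$ of $E_z$, where $\xi\in T_z^*M$. This is the principal symbol of the linearisation of $P$ at $v$. The operator is \emph{strongly elliptic at $v$} if, for some fibre metric $h$ on $E$,
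\begin{equation}\label{elliptic}
h(\sigma_P(v,\xi)e,e)>0\quad\mbox{whenever }\xi\neq0,\ e\neq0\,.
\end{equation}
Since $M$ is compact, this is equivalent to a lower bound $\lambda|\xi|^2|e|^2$ with $\lambda>0$.

We use the following classical result (see \cite[Chapter 15, \S\S7--8]{Taylor}, and \cite[Theorems 1.1 and 2.5]{Huang} for detailed proofs on vector bundles).

\begin{theorem}\label{classical}
Let $E$ be a vector bundle over a compact manifold without boundary.
\begin{enumerate}
\item[(i)] If a second order quasilinear operator $P$ is strongly elliptic at a smooth section $u_0$, then
\begin{equation}\label{full}
\partial_tu_t=P(u_t)\,,\quad u_{|t=0}=u_0
\end{equation}
has a unique maximal smooth solution.
\item[(ii)] If $A_t$, $t\in[0,T]$, is a smooth family of linear strongly elliptic second order operators, then for all smooth $f$ and $w_0$ the problem $\partial_tw=A_tw+f$, $w_{|t=0}=w_0$, has exactly one smooth solution on $[0,T]$. In particular, the solution in {\rm (i)} is defined on $[0,\infty)$ when $P$ is linear.
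\end{enumerate}
\end{theorem}

Part (i) is meant in the sense explained after theorem \ref{main}; it follows from short time existence and uniqueness by taking the union of all parabolic solutions. The metric in \eqref{elliptic} may vary with $t$: the condition is open, so locally in $t$ a single metric works.

We now turn to the foliated case.

\begin{definition}\label{defD}
A \emph{second order quasilinear basic differential operator} on an $\F$-bundle is a map $D$ from local basic sections to local basic sections, compatible with restrictions, which in adapted charts has the form
\begin{equation}\label{local}
D(v)=a^{ij}(y,v,\partial_yv)\,\partial_{y^i}\partial_{y^j}v+b(y,v,\partial_yv)
\end{equation}
with smooth $a^{ij}$ and $b$. It is \emph{strongly transversally elliptic} at $v\in C^\infty(E/\F)$ if, for some fibre metric $h$, the symbol $\sigma_D(v,\eta)=a^{ij}(y,v,\partial_yv)\eta_i\eta_j$ satisfies $h(\sigma_D(v,\eta)e,e)>0$ for all nonzero $\eta=\eta_i\,dy^i\in Q^*$ and all nonzero $e$.
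\end{definition}

In the language of \cite[\S\S3--4]{BHV}, the definition says that $D=\mathcal T\circ J_2$ for a foliated map $\mathcal T$ from the bundle of transverse $2$-jets $\bigoplus_{k\le2}S^kQ^*\otimes E$ to $E$, affine in the top order component. This is the form in which $D$ enters the proof given there (see also subsection \ref{globalsub}). The metric $h$ need not be parallel along the leaves.

\section{Proof of theorem \ref{main}}\label{proof}
We first extend $D$ to all sections of $E$, and then show that the flow of the extension preserves basic sections.

\begin{lemma}\label{extension}
There is a second order quasilinear operator $P$ on $E$ which agrees with $D$ on local basic sections, and which is strongly elliptic at $v\in C^\infty(E/\F)$ if and only if $D$ is strongly transversally elliptic at $v$. If $D$ is linear, so is $P$.
\end{lemma}

\begin{proof}
The right hand side of \eqref{local} makes sense for every section over an adapted chart. On $U_\alpha$ put
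$$
P_\alpha(v)=a^{ij}(y,v,\partial_yv)\,\partial_{y^i}\partial_{y^j}v+b(y,v,\partial_yv)+\sum_{k=1}^m\partial_{x^k}^2v\,,
$$
and let $P(v)=\sum_\alpha\rho_\alpha P_\alpha(v)$. This operator is quasilinear, and it is linear if $D$ is. If $v$ is basic, then $P_\alpha(v)=D(v)$ for each $\alpha$, so $P(v)=D(v)$. Moreover $\sigma_P=\sum_\alpha\rho_\alpha\sigma_{P_\alpha}$, and for basic $v$ and $\xi=\zeta_k\,dx^k+\eta$ with $\eta\in Q^*$ we have
$$
\sigma_{P_\alpha}(v,\xi)=\sigma_D(v,\eta)+\Big(\sum_k\zeta_k^2\Big)\Id\,.
$$
If $D$ is strongly transversally elliptic at $v$ with respect to $h$, then each $\sigma_{P_\alpha}$ satisfies \eqref{elliptic}, and so does the convex combination $\sigma_P$. The converse holds because $\sigma_P=\sigma_D$ on $Q^*$.
\end{proof}

\begin{prop}\label{invariance}
Let $P$ be a second order quasilinear operator on $E$ taking local basic sections to basic sections. Let $u_t$, $t\in[0,T]$, be a smooth solution of \eqref{full} such that $P$ is strongly elliptic at every $u_t$. If $u_0$ is basic, then every $u_t$ is basic.
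\end{prop}

\begin{proof}
We show that $w=\nabla^Lu$ solves a homogeneous linear parabolic system. In an adapted chart $U_\alpha$, sort the derivatives of a section $v$ according to whether they involve $x$:
$$
p(v)=(v,\partial_yv,\partial_y\partial_yv)\,,\qquad q(v)=(\partial_xv,\partial_x\partial_xv,\partial_y\partial_xv)\,.
$$
Then $P(v)=F(x,y,p(v),q(v))$ for a smooth function $F$, whose partial derivatives we denote by subscripts. If $v$ depends only on $y$, then by assumption $P(v)=F(x,y,p(v),0)$ does not depend on $x$. At any given point $p(v)$ can be prescribed arbitrarily, by taking for $v$ a quadratic polynomial in $y$. Hence $F_{x^k}(x,y,p,0)=0$ identically, and therefore
\begin{equation}\label{key}
F_{x^k}(x,y,p,q)=G_k(x,y,p,q)\,q\,,\qquad G_k:=\int_0^1F_{x^kq}(x,y,p,sq)\,ds\,.
\end{equation}
The components of $w$ are $w_k=\partial_{x^k}u$, so that $q(u)=(w,\partial_xw,\partial_yw)$. Differentiating $\partial_tu=F(x,y,p(u),q(u))$ with respect to $x^k$ and using \eqref{key}, we get
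\begin{equation}\label{linear}
\partial_tw_k=F_p\,p(w_k)+F_q\,q(w_k)+G_k\cdot(w,\partial_xw,\partial_yw)\,.
\end{equation}
Here $F_p$, $F_q$ and $G_k$ are evaluated along the given solution $u$, and we regard them as smooth functions of $(x,y,t)$. Thus \eqref{linear} reads $\partial_tw=A_t^\alpha w$, where $A^\alpha_t$ is a \emph{linear} operator on sections of $L^*\otimes E$ over $U_\alpha$. The first two terms on the right of \eqref{linear} are the linearisation of $P$ at $u_t$ applied to $w_k$, and the third is of first order in $w$. So the symbol of $A_t^\alpha$ is $\Id_{L^*}\otimes\sigma_P(u_t,\xi)$.

The operator $A_t=\sum_\alpha\rho_\alpha A_t^\alpha$ is defined on all of $M$ and has the same symbol. It is therefore strongly elliptic, with respect to the tensor product of any metric on $L^*$ with $h$. Since
$$
\partial_tw=A_tw\,,\qquad w_{|t=0}=0\,,
$$
the uniqueness in theorem \ref{classical}(ii) gives $w=0$.
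\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Take $P$ as in lemma \ref{extension}. It is strongly elliptic at $u_0$, so by theorem \ref{classical} the problem \eqref{full} has a unique maximal solution $u$, defined on some $[0,\epsilon)$, with $\epsilon=\infty$ if $D$ is linear. By proposition \ref{invariance} every $u_t$ is basic. By lemma \ref{extension}, the solutions of \eqref{flow} are exactly the basic solutions of \eqref{full}, and such a solution is parabolic for one problem if and only if it is parabolic for the other. Hence $u$ is a parabolic solution of \eqref{flow}, it extends every other parabolic solution, and it agrees with any solution as long as both are defined.
\end{proof}

\begin{rem}
For flows of transverse metrics, the coefficients in \eqref{local} are defined only on an open set of jets. The proof still applies. Indeed, over the support of $\rho_\alpha$ the segment used in \eqref{key} lies in the domain of $F$ while $u_t$ is $C^2$-close to a basic section in the domain. So a solution of \eqref{full} which is basic at some time stays basic for a short time afterwards. Since being basic is a closed condition, it stays basic throughout.
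\end{rem}

\begin{rem}
Quasilinearity and the order of $D$ play no special role. For a fully nonlinear basic operator of order $2r$, possibly depending on $t$, add $(-1)^{r-1}(\sum_k\partial^2_{x^k})^r$ in lemma \ref{extension}, and let $q$ collect the derivatives of order at most $2r$ which involve $x$. The last term of \eqref{linear} then has order at most $2r-1$ in $w$. Theorem \ref{classical} is proved in this generality in \cite{Huang}, so the same argument yields the short time existence and uniqueness result of \cite[\S2]{HuangCR}.
\end{rem}

\section{Two comments on the statement}\label{comments}

\subsection{Loss of ellipticity}
The following example shows that the uniqueness in theorem \ref{main} cannot be asserted past the time $\epsilon$. It follows the pattern of the classical non-uniqueness constructions of Pli\'s and Cohen (see \cite[\S13.6]{Hormander}).

\begin{ex}\label{example}
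Let $M=\R/2\pi\mathbb Z$, with coordinate $y$, be foliated by points. Choose cut-off functions $\chi$ and $\tilde\chi$, supported in $[-\frac34,\frac34]$ and $(-1,1)$, and equal to $1$ on $[-\frac23,\frac23]$ and $[-\frac34,\frac34]$, respectively. For $t>0$ and integers $k\ge0$ put
$$
s=1/t\,,\quad\chi_k=\chi(s-k)\,,\quad\tilde\chi_k=\tilde\chi(s-k)\,,\quad g_k=e^{-s^2-s^2(s-k)^2+i2^ky}\,.
$$
Let $e_k$ be the first or the second standard basis vector of $\C^2$ according to the parity of $k$, let $l$ be the integer nearest to $s$, and set
\begin{gather*}
v=\sum_k\chi_kg_ke_k\,,\qquad a=-\sum_k4^{-k}\tilde\chi_k\frac{\partial_tg_k}{g_k}\,e_ke_k^*\,,\\
b=\sum_k(\partial_t\chi_k)\frac{g_k}{g_l}\,e_ke_l^*\,.
\end{gather*}
On the support of $\partial_t\chi_k$ we have $|s-k|\ge\frac23$ and $|s-l|\le\frac13$, so $e_l^*v=g_l$ and $|g_k/g_l|\le e^{-s^2/3}$. Also, $\partial_tg_k/g_k$ is a polynomial in $s$ and $k$ which does not depend on $y$. It follows that $\partial_tv=a\,\partial_y^2v+bv$, and that $v$, $a$ and $b$ tend to zero with all their derivatives as $t\to0^+$. Extend them smoothly to $t<0$ by $v=0$, $b=0$ and $a=e^{1/t}\Id$. The quasilinear system
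$$
\partial_t\tau=\partial_y^2\tau+1\,,\qquad\partial_tu=a(\tau)\,\partial_y^2u+b(y,\tau)\,u
$$
is strongly elliptic at the initial value $(\tau,u)=(-1,0)$. It has the two smooth solutions $(t-1,0)$ and $(t-1,v(\cdot,t-1))$, which separate at $t=1$, when ellipticity is lost.
\end{ex}

\subsection{Operators given only on global sections}\label{globalsub}
In \cite[Definition 3.3]{BHV}, $D$ is introduced as a map of $C^\infty(E/\F)$ to itself having local expressions \eqref{local}. Its symbol and the factorisation $D=\mathcal T\circ J_2$ used there involve all transverse jets, and this leads to definition \ref{defD}. One could ask for less, namely for strongly transversally elliptic local expressions which agree only on \emph{global} basic sections. The construction in lemma \ref{extension} then still gives an operator $P$ which is strongly elliptic at $u_0$ and equal to $D$ on $C^\infty(E/\F)$. For Riemannian foliations a standard perturbation argument shows that the maximal solution of \eqref{full} is again basic, so existence and uniqueness hold under this reading too.

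\begin{prop}
If $\F$ is Riemannian, proposition \ref{invariance} remains true when $P$ is only assumed to preserve $C^\infty(E/\F)$.
\end{prop}

\begin{proof}
Since being basic is a closed condition, it suffices to treat small $t$. Put $\bar u_t=u_0+tP(u_0)$, and shrink $T$ so that the linearisation $A_t$ of $P$ at $\bar u_t$ is strongly elliptic for $t\in[0,T]$ with respect to one metric. Fix $0<\gamma<1$. Let $Y$ be the space of $C^{\gamma,\gamma/2}$ sections over $M\times[0,T]$, and $X$ the space of $C^{2+\gamma,1+\gamma/2}$ sections vanishing at $t=0$. Let $X_B\subseteq X$ and $Y_B\subseteq Y$ be the closures of the subspaces of smooth basic elements.

In an adapted chart, the transverse metric and the connection form of $\nabla$ depend only on $y$. So the transverse rough Laplacian of $E$ satisfies definition \ref{defD}. Let $\Delta$ be its extension by lemma \ref{extension}, which has positive scalar symbol. By Schauder theory \cite[Theorems 2.3 and 2.4]{Huang}, the strongly parabolic operators
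$$
S_\theta=\partial_t-(1-\theta)\Delta-\theta A_t\,,\qquad\theta\in[0,1]\,,
$$
are isomorphisms $X\to Y$ with uniformly bounded inverses. They map $X_B$ into $Y_B$. Moreover $S_0X_B=Y_B$: for smooth basic $f$, the proof of proposition \ref{invariance} applies unchanged to $\partial_tv=\Delta v+f$, because $\partial_xf=0$. The method of continuity gives $S_1X_B=Y_B$.

Now $S_1$ is the differential at $0$ of the $C^1$ map
$$
\Phi\colon X_B\to Y_B\,,\qquad\Phi(v)=\partial_t(\bar u+v)-P(\bar u+v)\,,
$$
so the image of $\Phi$ contains a neighbourhood of $\Phi(0)$. Since $\Phi(0)$ is smooth and vanishes at $t=0$, the sections $(1-\chi(t/\delta))\Phi(0)$ converge to it in $Y_B$ as $\delta\to0$, where $\chi$ is as above. Hence there is $v\in X_B$ such that the basic section $\bar u+v$ solves \eqref{full} for small $t$. By short time uniqueness in $C^{2+\gamma,1+\gamma/2}$ \cite[Theorem 1.2]{Huang}, it equals $u$ for small $t$.
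\end{proof}

\end{document}
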